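\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,esint,enumitem,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcE}{\mathscr{E}}
\newcommand{\mcG}{\mathscr{G}}
\newcommand{\mcS}{\mathscr{S}}
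\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcR}{\mathcal{R}}

\title{\sc Which strange terms come from somewhere?\\
The effective potentials of nematic colloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Oseen--Frank energy of a nematic liquid crystal containing many small particles, with an anchoring energy divided by the total surface area of the particles. The elastic constants and the anchoring law are fixed, and only the shapes of the particles may vary.

We determine all the ``strange terms'' that can appear in the homogenised energy. Up to additive constants, they are exactly the even semiconcave functions of the director. The anchoring strength needed to produce one is comparable to its semiconcavity constant. This holds for every non-constant, even anchoring law of class $C^2$, including the quadratic law of Rapini and Papoular.

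If the anchoring strength is allowed to diverge, then every even, non-negative, lower semicontinuous functional of the director field is a limit of such energies, after subtraction of constants.
\end{abstract}

\section{Introduction}

A large number of very small holes can leave a zeroth-order term in the homogenised equation. This ``strange term'' was found by Marchenko and Khruslov \cite{MK} and by Cioranescu and Murat \cite{CM}. It raises a direct problem, which is to compute the term from the holes, and an inverse problem, which is to describe all the terms that holes can produce. For the Dirichlet Laplacian, the inverse problem was solved by Dal Maso and Mosco \cite{DMM}. For Robin conditions, the direct problem goes back to Brillard \cite{Brillard} and Kaizu \cite{Kaizu}. Canevari, Cherednichenko and Zarnescu \cite{CCZ} recently treated general holes, with a Robin parameter $\beta$ divided by the total surface area. With this normalisation, the bulk and surface energies compete, and the strange term depends nonlinearly on $\beta$.

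\smallskip
The analysis of \cite{CCZ} is linear and scalar, but one of its motivations is the theory of nematic colloids, that is, suspensions of particles in a liquid crystal. Effective potentials for such materials were derived in \cite{BK,BCG,CDGP}, among other works. Here the inverse problem is one of design: one wishes to obtain a prescribed material by adding suitable particles to a given host. Canevari and Zarnescu \cite{CZ1} showed, in the Landau--de Gennes theory, that the coefficients of the quartic bulk potential can be tuned by choosing the \emph{anchoring law}. In \cite{CZ2} they kept the Rapini--Papoular law and obtained a prescribed linear term by choosing the \emph{shapes}. In both works the particles are larger than the critical size, and the effective potential is the integral of the anchoring density over a reference particle. It therefore inherits the algebraic form of that density.

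\smallskip
At the critical size, the effective potential is instead the least energy of the liquid crystal around one particle, as a function of the director at infinity. Alama, Bronsard, Lamy and Venkatraman \cite[Theorem~1.4]{ABLV} proved, in the one-constant approximation, that this function is semiconcave. They asked whether it can fail to be differentiable. To our knowledge, no description of the functions that arise in this way has been given.

\medskip
\noindent\textbf{Main novelty.}
We solve the design problem for dilute colloids in the Oseen--Frank theory, with the normalisation of \cite{CCZ}. Apart from the head-to-tail symmetry, semiconcavity is the \emph{only} restriction on the effective potential. Every even semiconcave function is produced by the shapes of the particles alone, for any given elastic constants and anchoring law, at a finite anchoring strength of the optimal order.

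\paragraph{Statement of the problem.}

Let $\Omega\subseteq\R^3$ be a bounded Lipschitz domain. The liquid crystal is described by a director field $u$ with values in the unit sphere $\Sp$. Its elastic energy density is
\[
 f(u,\nabla u)=k_1(\dive u)^2+k_2(u\cdot\curl u)^2+k_3\abs{u\times\curl u}^2
 +(k_2+k_4)\left(\tr((\nabla u)^2)-(\dive u)^2\right).
\]
We assume that $f$ is coercive. Thus $f(u,\cdot)$ is a positive definite quadratic form on the matrices $G$ with $G^{\mathsf T}u=0$. The only other properties we use are smoothness in $u$ and the symmetries
\begin{equation}\label{frame}
 f(Ru,RGR^{\mathsf T})=f(u,G)=f(-u,-G)\qquad\text{for } R\in\SO.
\end{equation}
The anchoring energy density on a surface with unit normal $\nu$ is $w(u\cdot\nu)$, where
\[
 w\in C^2([-1,1])\ \text{ is even, non-negative and not constant.}
\]
The Rapini--Papoular laws are $w(t)=t^2$ and $w(t)=1-t^2$. The functions $f$ and $w$ are fixed throughout.

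A \emph{particle} is a non-empty bounded open set $D\subseteq\R^3$ with Lipschitz boundary and connected exterior. As in the model example of \cite{CCZ}, $D$ itself need not be connected. Let $Y:=(-1/2,1/2)^3$, and let $Z_\eps$ be the set of $k\in\eps\Z^3$ such that $k+\eps Y\subseteq\Omega$. In each of these cells we place a scaled particle $k+\eps^3D_{\eps,k}$. Writing $\sigma$ for the surface area and $B_r$ for the ball of radius $r$ about the origin, we assume the following.
\begin{enumerate}[label=(C\textsubscript{\arabic*}),ref=C\textsubscript{\arabic*}]
 \item\label{C1} There are radii $R_\eps$ such that $\overline{D_{\eps,k}}\subseteq B_{R_\eps}$ for all $k$ and $\eps^2R_\eps\to0$.
 \item\label{C2} The area $\sigma(\partial D_{\eps,k})$ does not depend on $k$.
\end{enumerate}
Condition \eqref{C1} only says that the particles are small compared with their spacing. We make no uniform assumption on regularity, extension operators or capacity. The choice $D_{\eps,k}=D$ is the critical scaling of \cite{CM,CCZ}.

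Let $\Omega_\eps$ be the part of $\Omega$ outside the closed particles, and let $\Gamma_\eps$ be the union of their boundaries. Set $\mu_\eps:=\eps^3\sigma(\partial D_{\eps,k})$, so that $\abs\Omega\mu_\eps/\sigma(\Gamma_\eps)\to1$. Given an anchoring strength $\beta>0$, we define on $X:=L^2(\Omega;\Sp)$
\begin{equation}\label{energy}\tag{F$_\eps$}
 \mcF_\eps(u):=\int_{\Omega_\eps}f(u,\nabla u)\d x
 +\frac{\beta}{\mu_\eps}\int_{\Gamma_\eps}w(u\cdot\nu)\d\sigma
\end{equation}
if $u|_{\Omega_\eps}\in H^1(\Omega_\eps;\Sp)$, and $\mcF_\eps(u):=+\infty$ otherwise.

\paragraph{The homogenisation limit and the design problem.}

The limit energies have the form
\begin{equation}\label{hom}\tag{F$_0$}
 \mcF^\varphi(u):=\int_\Omega\left(f(u,\nabla u)+\varphi(x,u)\right)\d x
 \qquad\text{for }u\in H^1(\Omega;\Sp),
\end{equation}
extended by $+\infty$ to $X$. For identical particles $D$, the strange term is
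\begin{equation}\label{cell}
 \varphi_{D,\beta}(\xi):=\inf\left\{\int_{\R^3\setminus\overline D}f(z,\nabla z)\d y
 +\beta\fint_{\partial D}w(z\cdot\nu)\d\sigma\right\}\!,\qquad\xi\in\Sp,
\end{equation}
where the infimum is over $z\colon\R^3\setminus\overline D\to\Sp$ with $\nabla z\in L^2$ and $z-\xi\in L^6$. It plays the role of the coefficient $\beta\kappa_*(\beta)$ of \cite{CCZ}.

For $\varphi\in C^0(\Sp)$, let $[\varphi]$ be the least $\Lambda\in[0,+\infty]$ such that $t\mapsto\varphi(\gamma(t))-\Lambda t^2/2$ is concave for every unit-speed geodesic $\gamma$. The function $\varphi$ is \emph{semiconcave} if $[\varphi]<+\infty$. Since geodesics are $2\pi$-periodic, it then has Lipschitz constant at most $\pi[\varphi]$. Let $\mcS_\Lambda$ be the set of bounded measurable $\varphi\colon\Omega\times\Sp\to\R$ such that, for a.e.\ $x$, the function $\varphi(x,\cdot)$ is continuous and even and satisfies $[\varphi(x,\cdot)]\le\Lambda$. We write $\osc$ for the difference between maximum and minimum. All $\Gamma$-limits are taken in $X$.

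\begin{theorem}\label{th:main}
There is a constant $C_*$, depending only on $f$ and $w$, such that the following holds for every $\beta>0$.
\begin{enumerate}[label=(\roman*)]
 \item For every family of particles satisfying \eqref{C1}--\eqref{C2}, a subsequence of $\mcF_\eps$ $\Gamma$-converges to $\mcF^\varphi$ for some $\varphi\in\mcS_{C_*\beta}$.
 \item For every $\varphi\in\mcS_{\beta/C_*}$, there are particles satisfying \eqref{C1}--\eqref{C2} and bounded constants $c_\eps$ such that $\mcF_\eps-c_\eps$ $\Gamma$-converges to $\mcF^\varphi$.
 \item If $\varphi$ in (ii) does not depend on $x$, then $D_{\eps,k}$ can be chosen independent of $k$. Moreover, for each $\eta>0$ there is one particle $D$ such that $\osc(\varphi_{D,\beta}-\varphi)\le\eta$.
\end{enumerate}
\end{theorem}

In particular, a continuous function on $\Sp$ is an effective potential for some $\beta$, up to a constant, if and only if it is even and semiconcave. (For the necessity, evaluate the limit in (i) on constant maps.) For instance, the quadratic Rapini--Papoular law can produce the cubic anisotropy $\xi_1^4+\xi_2^4+\xi_3^4$. It can also produce the squared distance from any non-empty closed symmetric subset of $\Sp$, so any such set can be made the set of preferred directions. Statement (i) is obtained by established methods; the new content is in (ii) and (iii).

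If the anchoring strength may diverge, even the form \eqref{hom} is no longer a restriction.

\begin{theorem}\label{th:strong}
Let $\mcE\colon X\to[0,+\infty]$ be lower semicontinuous, not identically $+\infty$, and such that $\mcE(-u)=\mcE(u)$. Then there are particles satisfying \eqref{C1}--\eqref{C2}, strengths $\beta=\beta_\eps$ and constants $c_\eps$ such that $\mcF_\eps-c_\eps$ $\Gamma$-converges to $\mcE$.
\end{theorem}

Thus any nematic host can imitate a nematic with different elastic constants, a cholesteric, or a non-local material. Both theorems concern $\Gamma$-limits, and hence global minimisers. We do not treat the Landau--de Gennes model, and we do not determine the best value of $C_*$.

The difficulty in Theorem~\ref{th:main} is to keep $\beta$ bounded while the error tends to zero. Mixing rotated copies of a particle yields smooth potentials, but the resulting bound on $\beta$ involves many derivatives. We therefore build, inside each particle, a network of two-state ``spins''. Two chains of spins record the two coordinates of the director, and the couplings between the chains are given by a mixed second derivative. The cost is then controlled by two derivatives, which is the right number. This step uses the fact that $\Sp$ is two-dimensional.

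Several ingredients come from elsewhere. Passing through discrete networks to identify a $\Gamma$-closure follows the approach of Camar-Eddine and Seppecher \cite{CS} in linear elasticity. Encoding a real variable by a monotone chain of binary ones is familiar in discrete optimisation \cite{Ishikawa}. We also use the regularisation of Lasry and Lions \cite{LL} and the joining argument of Ansini and Braides \cite{AB}.

\paragraph*{Outline of the paper structure.}

Section~\ref{sect:abstract} introduces networks and states the three results from which Theorem~\ref{th:main} follows. The main one, a bound on the cost of a semiconcave function, is proved in Section~\ref{sect:cost}. Section~\ref{sect:hom} contains the homogenisation argument. In Section~\ref{sect:particles} we turn networks into particles and prove Theorem~\ref{th:main}. We also exhibit a particle whose potential is not differentiable. Theorem~\ref{th:strong} is proved in Section~\ref{sect:strong}.

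\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{An abstract setting and the particles}\label{sect:abstract}

We write $d$ for the geodesic distance on $\Sp$. A function on $\Sp$ is \emph{zonal} if it depends only on $\xi\cdot e$, for some $e\in\Sp$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $f$ and $w$.

\subsection{Description of the abstract setting}

A \emph{network} consists of nodes $1,\dots,N$, conductances $c_{ij}\ge0$, and a finite list of anchoring terms $(i,b,e)$, where $i$ is a node, $b>0$ and $e\in\Sp$. Its energy is
\begin{equation}\label{network}
 \sum_{i<j}c_{ij}\,d(z_i,z_j)^2+\sum_{(i,b,e)}b\,w(z_i\cdot e),
 \qquad z\in(\Sp)^N,
\end{equation}
and its \emph{weight} is the sum of the numbers $b$. We call the terms of the first sum \emph{springs}. Some nodes are designated as terminals. The \emph{response} is the minimum of \eqref{network} over the values at the other nodes, regarded as a function of the values at the terminals.

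For a continuous $P\colon(\Sp)^m\to\R$, let $\cost(P)\in[0,+\infty]$ be the infimum of all $\beta$ with the following property: for each $\eta>0$, some network with $m$ terminals and weight at most $\beta$ has a response $P'$ with $\osc(P-P')\le\eta$. The rules below follow directly from the definition, by joining networks at their terminals and by rotating the vectors $e$.
\begin{enumerate}[label=(R\textsubscript{\arabic*}),ref=R\textsubscript{\arabic*}]
 \item Constants and $d(z,y)^2$ have cost zero, and $w(z\cdot e)$ has cost at most one.
 \item The cost is subadditive and positively homogeneous. The summands may share any of their variables.
 \item Minimising over a variable does not increase the cost.
 \item\label{R4} Applying the same rotation to all variables preserves the cost. A function of finite cost is unchanged when all its variables change sign.
 \item\label{R5} The cost is lower semicontinuous under uniform convergence. Hence an average of a continuous, compactly parametrised family costs no more than the supremum of the costs.
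\end{enumerate}
We will mostly use these rules without comment.

\begin{theorem}\label{th:cost}
Every even semiconcave function $\varphi$ on $\Sp$ satisfies $\cost(\varphi)\le C[\varphi]$.
\end{theorem}

\subsection{The particles fit into the abstract setting}

Networks with one terminal can be imitated by particles.

\begin{prop}\label{prop:particle}
Let $\varphi\in C^0(\Sp)$, $\beta>\cost(\varphi)$ and $\eta>0$. For every sufficiently large $\mcA$, there is a particle $D$ with $\sigma(\partial D)=\mcA$ and $\osc(\varphi_{D,\beta}-\varphi)\le\eta$.
\end{prop}

The next lemma is a version of the semiconcavity result of \cite{ABLV}, with a constant that does not depend on the particle.

\begin{lemma}\label{lemma:semiconcave}
For every particle $D$, the function $\varphi_{D,\beta}$ is even, $0\le\varphi_{D,\beta}\le\beta\max w$, and $[\varphi_{D,\beta}]\le C\beta$.
\end{lemma}
\begin{proof}
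Evenness follows from \eqref{frame}, and the upper bound from the competitor $z=\xi$. By coercivity, we may restrict \eqref{cell} to maps with $\int\abs{\nabla z}^2\le C\beta$. Write a unit-speed geodesic as $R_t\xi$, where $R_t$ is the rotation through the angle $t$ about a fixed axis. Then $\varphi_{D,\beta}(R_t\xi)$ is the infimum, over the restricted competitors $z$ for $\xi$, of
\[
 \int_{\R^3\setminus\overline D} f(R_tz,R_t\nabla z)\d y+\beta\fint_{\partial D}w(R_tz\cdot\nu)\d\sigma .
\]
Each of these functions of $t$ has second derivative bounded by $C\beta$.
\end{proof}

Given particles $D_{\eps,k}$, set $\varphi_\eps(x,\xi):=\varphi_{D_{\eps,k},\beta}(\xi)$ for $x\in k+\eps Y$, $k\in Z_\eps$, and $\varphi_\eps:=0$ elsewhere. These functions are uniformly bounded and uniformly Lipschitz in $\xi$. By a diagonal argument, along a subsequence we have
\begin{equation}\label{weakstar}
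 \varphi_\eps(\cdot,\xi)\rightharpoonup^*\varphi(\cdot,\xi)
 \quad\text{in }L^\infty(\Omega),\ \text{ for every }\xi\in\Sp.
\end{equation}
The limit can be chosen in $\mcS_{C\beta}$, because evenness and the bounds of Lemma~\ref{lemma:semiconcave} are expressed by linear inequalities between values of the function.

\begin{prop}\label{prop:hom}
Assume \eqref{C1}, \eqref{C2} and \eqref{weakstar}. Then $\mcF_\eps$ $\Gamma$-converges to $\mcF^\varphi$, and every sequence $u_\eps$ with $\sup_\eps\mcF_\eps(u_\eps)<+\infty$ has a subsequence that converges in $X$.
\end{prop}

\section{Properties of the cost}\label{sect:cost}

\subsection{Smooth potentials}

\begin{lemma}\label{lemma:smooth}
Every even function $V\in C^\infty(\Sp)$ has finite cost.
\end{lemma}
\begin{proof}
Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$, let $\lambda_\ell:=\ell(\ell+1)$, and let $Z_\ell(\xi)$ be the Legendre polynomial of degree $\ell$ evaluated at $\xi\cdot e$. Suppose that $K(\xi)=k(\xi\cdot e)$ has finite cost, and let $m\in C^0(\Sp)$. Then
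\[
 (K*m)(\xi):=\fint_{\Sp}k(\xi\cdot p)\,m(p)\d\sigma(p)
\]
has finite cost. Indeed, replacing $m$ by $m+\norm m_\infty\ge0$ only adds a constant, and then \eqref{R4}, \eqref{R5} apply. By the Funk--Hecke formula, this convolution acts on $\mathcal H_\ell$ as multiplication by $\widehat K(\ell):=\fint KZ_\ell$. So if $\widehat K(\ell)\ne0$, all elements of $\mathcal H_\ell$ have finite cost. When they do, we call $\ell$ \emph{available}.

\medskip\noindent\emph{Step 1: All even degrees are available.}
Since $w$ is even and not constant, some even $\ell\ge2$ is available. For any such $\ell$ and $t>0$, the zonal function
\[
 K_t(\xi):=\min_y\left\{Z_\ell(y)+t^{-1}d(\xi,y)^2\right\}
 =Z_\ell(\xi)-\frac t4\abs{\nabla Z_\ell(\xi)}^2+\mathrm o(t)
\]
has finite cost; the expansion is uniform as $t\to0$. Since $\abs{\nabla Z_\ell}^2=\frac12\Delta(Z_\ell^2)+\lambda_\ell Z_\ell^2$, for $j\ne\ell$ we obtain
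\[
 \widehat{K_t}(j)=-\frac t4\left(\lambda_\ell-\frac{\lambda_j}2\right)\fint Z_\ell^2Z_j+\mathrm o(t).
\]
The last integral is positive for all even $j\le2\ell$, by the linearisation formula for Legendre polynomials \cite[Section~6.8]{AAR}. The factor $\lambda_\ell-\lambda_j/2$ is non-zero for $j=2\ell$ and for $j<\ell$. Hence $2\ell$ and all even $j<\ell$ are available. The claim follows by iteration.

\medskip\noindent\emph{Step 2: A kernel with slowly decaying coefficients.}
Fix a large $b$ and let
\[
 K(\xi):=\min_y\left\{d(\xi,y)^2-b\,(y\cdot e)^2\right\}\!.
\]
This function is even and zonal, and it has finite cost by Step~1. Let $\xi$ lie in the hemisphere $S_+:=\{\xi\cdot e\ge0\}$. By reflection, we may minimise over $y\in S_+$. Comparison with $y=e$ shows that minimisers lie within distance $Cb^{-1/2}$ of $e$. For $b$ large, the function being minimised is smooth and uniformly convex on a fixed small cap about $e$. By the implicit function theorem, the minimiser $y(\xi)$ and $K$ are smooth on the closed set $S_+$, and $\abs{\nabla K(\xi)}=2d(\xi,y(\xi))$. So the normal derivative of $K$ on $\partial S_+$ is a constant $a\ne0$.

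For even $\ell$, the normal derivative of $Z_\ell$ vanishes on $\partial S_+$. Green's formula gives
\[
 \lambda_\ell\int_{S_+}KZ_\ell=2\pi a\,Z_\ell|_{\partial S_+}-\int_{S_+}Z_\ell\,\Delta K .
\]
The same formula with $\Delta K$ in place of $K$ shows that the last integral is $\mathrm O(\lambda_\ell^{-1})$. On $\partial S_+$ we have $\abs{Z_\ell}=2^{-\ell}\binom{\ell}{\ell/2}\ge c\,\ell^{-1/2}$. Therefore $|\widehat K(\ell)|\ge c\,\ell^{-5/2}$ for all even $\ell\ge\ell_0$, for some $\ell_0$.

Now write $V=\sum V_\ell$, with $\ell$ even and $V_\ell\in\mathcal H_\ell$. The norms $\norm{V_\ell}_\infty$ decay faster than any power. So $m:=\sum_{\ell\ge\ell_0}V_\ell/\widehat K(\ell)$ is continuous, and $V=K*m+\sum_{\ell<\ell_0}V_\ell$ has finite cost.
\end{proof}

\subsection{Spins at finite cost}

Finite anchoring does not pin a node: the node moves when it is pulled. The next three lemmas produce an interaction between two nodes that is \emph{exactly} insensitive to such displacements.

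\begin{lemma}\label{lemma:twist}
For each $R\in\SO$, there is a function $T_R$ on $\Sp\times\Sp$ such that $\cost(T_R)\le C$, $\norm{T_R}_\infty\le C$ and
\[
 T_R(z,Rz)=0,\qquad T_R(z,y)\ge d(Rz,y)^2\qquad\text{for all }z,y.
\]
\end{lemma}
\begin{proof}
Call a diffeomorphism $\Psi$ of $\Sp$ \emph{realisable} if some $T$ of finite cost satisfies $T(z,\Psi z)=0$ and $T(z,y)\ge d(\Psi z,y)^2$. Realisable maps form a group. For the inverse, exchange the variables. For a composition, take $\min_{p}\{T_1(z,p)+T_2(p,y)\}$. In both cases, multiply by a constant that depends on the Lipschitz constants of the maps. By \eqref{R4}, this group is invariant under conjugation by rotations.

For an invertible matrix $g$, let $\Psi_g(z):=gz/\abs{gz}$. We claim that $\Psi=\Psi_g$ is realisable when $g=\mathrm{Id}+t\,e\otimes e$ and $\abs t$ is small. This map moves points along the meridians through $\pm e$, by an amount that depends only on the latitude. Hence the smooth vector field $\exp_z^{-1}(\Psi z)$ equals $\frac12\nabla\psi(z)$ for a smooth zonal function $\psi$ of mean zero. The function $\psi$ is even, and it tends to zero in $C^2$ as $t\to0$.

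For fixed $y$, the function $z\mapsto d(z,y)^2+\psi(z)$ is critical at $z=\Psi^{-1}y$. If $\abs t$ is small, it is uniformly convex on $\{d(z,y)\le1\}$, and it exceeds its critical value by at least $1/2$ elsewhere. The critical value $\psi^*(y)$ is a smooth even function of $y$. Thus
\[
 d(z,y)^2+\psi(z)-\psi^*(y)\ge c\,d(z,\Psi^{-1}y)^2,
\]
and the left-hand side vanishes when $y=\Psi z$. It has finite cost by Lemma~\ref{lemma:smooth}, which proves the claim. (The pair $\psi,\psi^*$ is a pair of Kantorovich potentials, as in \cite{McCann}.)

The matrices $g$ with $\Psi_g$ realisable form a group. Taking powers, it contains $\mathrm{Id}+t\,e\otimes e$ for all $t>-1$ and all $e$, and hence all positive definite symmetric matrices. These generate the rotations (cf.\ \cite{Ballantine}). Indeed, the product of two non-commuting positive definite matrices is not symmetric, so its polar decomposition contains a rotation other than the identity. The realisable rotations thus form a non-trivial normal subgroup of the simple group $\SO$.

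Finally, all half-turns are conjugate, and every rotation is a product of two half-turns. This gives bounds independent of $R$.
\end{proof}

For $e\in\Sp$, let $U_e:=\{z\colon d(z,e)\le1/2\}$. Fix a smooth even zonal function $V_e$, with a profile independent of $e$, that equals $d(\cdot,\pm e)^2$ within distance $1$ of $\pm e$ and is at least $1$ elsewhere. By Lemma~\ref{lemma:smooth}, both $V_e$ and $-V_e$ have cost at most $C$.

\begin{lemma}\label{lemma:reader}
For all $e,p\in\Sp$, there is a function $S_{e,p}$ on $\Sp\times\Sp$ such that $\cost(S_{e,p})\le C$, $\norm{S_{e,p}}_\infty\le C$ and
\[
 S_{e,p}(z,sp)=0,\qquad S_{e,p}(z,y)\ge d(y,sp)^2
 \qquad\text{for }s=\pm1,\ z\in U_{se},\ y\in\Sp.
\]
\end{lemma}
\begin{proof}
By \eqref{R4}, it suffices to check these properties for $s=1$. Suppose first that $p=e$. Let $R$ be the half-turn about $e$, and set
\[
 F(z,y',y):=d(z,y)^2+d(y',y)^2-V_e(z)-V_e(y'),\qquad
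 \Pi(z,y',y):=d(Rz,y')^2+V_e(y).
\]
We claim that, for a large constant $M$,
\begin{equation}\label{reader}
 F-d(y,e)^2+M\Pi\ge0\qquad\text{on }U_e\times\Sp\times\Sp.
\end{equation}
By compactness, it is enough to prove this near the zeros of $\Pi$, which are the points $(z,Rz,\pm e)$. At $(z,Rz,-e)$, with $\theta:=d(z,e)\le1/2$, we have
\[
 F-d(y,e)^2=2(\pi-\theta)^2-2\theta^2-\pi^2\ge\pi^2-2\pi>0.
\]
Near $(z,Rz,e)$, the function $F-d(y,e)^2$ is smooth, and it vanishes identically for $y=e$. Its gradient in $y$ at that point is $-2\exp_e^{-1}z-2\exp_e^{-1}(Rz)=0$. So it vanishes to second order in $(y',y)$, and is bounded below by $-C\Pi$. This proves \eqref{reader}. We may therefore take
\[
 S_{e,e}(z,y):=\min_{y'}\left\{F(z,y',y)+M\,T_R(z,y')+M\,V_e(y)\right\}\!.
\]
For general $p$, choose a rotation $R'$ with $R'e=p$ and set
$S_{e,p}(z,y):=2\min_{y'}\{S_{e,e}(z,y')+T_{R'}(y',y)\}$.
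\end{proof}

\begin{lemma}\label{lemma:bond}
For all $e,e'\in\Sp$, there is a function $W_{e,e'}$ on $\Sp\times\Sp$ such that $\cost(W_{e,e'})\le C$, $\norm{W_{e,e'}}_\infty\le C$ and
\[
 W_{e,e'}(z,z')=-ss'\qquad\text{for }s,s'\in\{\pm1\},\ z\in U_{se},\ z'\in U_{s'e'}.
\]
\end{lemma}
\begin{proof}
Let $p_k$, $k\in\Z/6\Z$, be the consecutive vertices of a regular hexagon inscribed in a great circle. Let $h(y):=\sum_kd(y_k,y_{k+1})^2$ for $y\in(\Sp)^6$. Given $s,s'$, set $y_k^*:=sp_k$ for even $k$ and $y_k^*:=s'p_k$ for odd $k$. The two neighbours of $y_k^*$ lie symmetrically on either side of it, at distance $\pi/3$ if $s=s'$ and $2\pi/3$ otherwise. Hence $h$ is smooth near $y^*$, is critical there, and $h(y^*)=5\pi^2/3-\pi^2ss'$. For a large absolute constant $M$, it follows that
\[
 h(y)+M\sum_kd(y_k,y_k^*)^2\ge h(y^*)\qquad\text{for all }y.
\]
By Lemma~\ref{lemma:reader}, the function
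\[
 \min_y\Big\{h(y)+M\sum_{k\text{ even}}S_{e,p_k}(z,y_k)+M\sum_{k\text{ odd}}S_{e',p_k}(z',y_k)\Big\}
\]
equals $h(y^*)$ on $U_{se}\times U_{s'e'}$. Subtract $5\pi^2/3$ and divide by $\pi^2$.
\end{proof}

\begin{lemma}\label{lemma:ising}
Let $e_1,\dots,e_N\in\Sp$ and $a_1,\dots,a_N>0$. Let $(J_{ik})$ be a real symmetric matrix with $\sum_k\abs{J_{ik}}\le a_i$ for all $i$. Then
\[
 \xi\mapsto\min_{s\in\{\pm1\}^N}\Big\{\sum_ia_i\,d(\xi,s_ie_i)^2+\sum_{i<k}J_{ik}s_is_k\Big\}
\]
has cost at most $C\sum_ia_i$.
\end{lemma}
\begin{proof}
Let $e_{ik}:=-e_k$ if $J_{ik}\ge0$ and $e_{ik}:=e_k$ otherwise. For a large constant $M$, consider
\[
 \min_{z\in(\Sp)^N}\Big\{\frac{M+1}M\sum_ia_i\left(d(\xi,z_i)^2+MV_{e_i}(z_i)\right)
 +\sum_{i<k}\abs{J_{ik}}W_{e_i,e_{ik}}(z_i,z_k)\Big\},
\]
which has cost at most $C\sum_ia_i$. If $z_i\notin U_{e_i}\cup U_{-e_i}$, then $V_{e_i}(z_i)\ge1/4$, and replacing $z_i$ by $e_i$ changes the energy by at most $a_i(C-M/4)<0$. So every minimiser satisfies $z_i\in U_{s_ie_i}$ for some signs $s_i$. On that set, the second sum equals $\sum_{i<k}J_{ik}s_is_k$. To conclude, we note that for $M+1\ge2\pi$ and any $e$,
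\[
 \min_{z\in U_e}\left\{d(\xi,z)^2+Md(z,e)^2\right\}=\frac M{M+1}\,d(\xi,e)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:cost}}

Let $I:=[-1/2,1/2]$ and $Q:=[-1/4,1/4]^2$. We use the chart $\xi(x):=(x_1,x_2,1)/\sqrt{1+\abs x^2}$, $x\in\R^2$.

\begin{lemma}\label{lemma:cap}
There are $\delta>0$ and $\Phi\in C^0(\Sp)$ with the following property. If $g\in C^\infty(\Sp)$ is even, is supported in $\pm\xi(Q)$ and satisfies $\norm g_{C^2}\le\delta$, then $\cost(\Phi+\pi g)\le C$.
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $g$ or on the small number $\delta$. For $a\in I$, set
\[
 e_1(a):=\frac{(1,0,-a)}{\sqrt{1+a^2}},\qquad
 e_2(a):=\frac{(0,1,-a)}{\sqrt{1+a^2}},\qquad
 h_j(\xi,a):=\arcsin(\xi\cdot e_j(a)).
\]
Since $\xi(x)\cdot e_j(a)=(x_j-a)(1+\abs x^2)^{-1/2}(1+a^2)^{-1/2}$, differentiation gives
\begin{equation}\label{monotone}
 h_j(\xi(x),x_j)=0,\qquad\partial_ah_j(\xi(x),a)\le-c\qquad\text{for }x\in I^2,\ a\in I.
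\end{equation}

\medskip\noindent\emph{Step 1: Two chains of spins.}
Let $J\in C^0(I^2)$ satisfy $\pi\abs J\le1$. For measurable $r_1,r_2\colon I\to\{\pm1\}$, define
\[
 H(\xi;r):=-\sum_{j=1}^2\int_Ir_j(a)\,h_j(\xi,a)\d a+\iint_{I^2}J(a,b)\,r_1(a)\,r_2(b)\d a\d b .
\]
For $s=\pm1$ we have $d(\xi,se_j(a))=\pi/2-s\,h_j(\xi,a)$. Hence, with $\Phi_1:=\sum_j\int_I(\pi^2/4+h_j^2)\d a$,
\[
 \Phi_1(\xi)+\pi H(\xi;r)=\sum_j\int_Id(\xi,r_j(a)e_j(a))^2\d a+\pi\iint_{I^2}Jr_1r_2 .
\]
Divide $I$ into $N$ equal intervals, and replace $e_j$ and $J$ on the right-hand side by their values at the midpoints. The error tends to zero as $N\to\infty$, uniformly in $\xi$ and $r$. The new expression is affine in the average of each $r_j$ over each interval, so it is minimised by functions that are constant on the intervals. Lemma~\ref{lemma:ising}, with $2N$ spins and $a_i=1/N$, and rule \eqref{R5} give
\[
 \cost\left(\Phi_1+\pi\inf_rH(\cdot;r)\right)\le C.
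\]
Let $H_0(\xi):=-\sum_j\int_I\abs{h_j(\xi,a)}\d a$. We will choose $J$ so that
\begin{equation}\label{goal}
 \inf_rH(\xi;r)=H_0(\xi)+g(\xi)\qquad\text{for all }\xi\in\Sp.
\end{equation}
The lemma will follow, with $\Phi:=\Phi_1+\pi H_0$.

\medskip\noindent\emph{Step 2: Choice of the couplings.}
We write $g(x)$ for $g(\xi(x))$. For $x,y\in I^2$, let
\[
 \mathfrak c(x,y):=-2\sum_j\int_{x_j}^{y_j}h_j(\xi(x),a)\d a .
\]
By \eqref{monotone}, $\mathfrak c$ and its gradient vanish on the diagonal, and $\nabla_x\nabla_y\mathfrak c(x,x)$ is an invertible diagonal matrix. By the implicit function theorem, for $\delta$ small the equation
\[
 \nabla_x\mathfrak c(x,y(x))=\nabla g(x)
\]
defines a smooth map $y(\cdot)$ with $\norm{y-\mathrm{id}}_{C^1}\le C\delta$ and $y(x)=x$ outside $Q$. This map is a diffeomorphism of $I^2$ that preserves $Q$. Define a smooth function $\tilde g$, supported in $Q$, by
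\begin{equation}\label{gtilde}
 \tilde g(y(x)):=g(x)-\mathfrak c(x,y(x)).
\end{equation}
Differentiating this identity gives
\begin{equation}\label{gtilde'}
 \partial_j\tilde g(y(x))=-\partial_{y_j}\mathfrak c(x,y(x))=2h_j(\xi(x),y_j(x)).
\end{equation}
By \eqref{monotone}, the right-hand side has $C^1$-norm at most $C\delta$. Hence $\abs{\nabla^2\tilde g}\le C\delta$. We set $J:=\frac14\partial_1\partial_2\tilde g$, so that $\abs J\le C\delta$.

\medskip\noindent\emph{Step 3: Proof of \eqref{goal} on $\pm\xi(I^2)$.}
Both sides of \eqref{goal} are even, so let $\xi=\xi(x)$ with $x\in I^2$. Let $y:=y(x)$ and $r_j^*(a):=\sign(y_j-a)$. Integration by parts gives
\[
 \int_IJ(a,b)\,r_2^*(b)\d b=\tfrac12\partial_1\tilde g(a,y_2),\qquad
 \iint_{I^2}Jr_1^*r_2^*=\tilde g(y).
\]
By \eqref{monotone} and \eqref{gtilde}, $H(\xi;r^*)=H_0(\xi)+\mathfrak c(x,y)+\tilde g(y)=H_0(\xi)+g(x)$.

It remains to show that $r^*$ is a global minimiser. Any $r$ is obtained by changing the sign of $r_j^*$ on a set $E_j\subseteq I$, and then
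\[
 H(\xi;r)-H(\xi;r^*)=2\sum_j\int_{E_j}r_j^*m_j\d a+4\iint_{E_1\times E_2}Jr_1^*r_2^*,
\]
where $m_1(a):=h_1(\xi,a)-\frac12\partial_1\tilde g(a,y_2)$ and $m_2(a):=h_2(\xi,a)-\frac12\partial_2\tilde g(y_1,a)$. By \eqref{gtilde'}, $m_j(y_j)=0$. By \eqref{monotone}, $m_j'\le-c$ if $\delta$ is small. Hence $r_j^*(a)m_j(a)\ge c\abs{a-y_j}$. Since $\int_E\abs{a-y_j}\d a\ge\abs E^2/4$ for every measurable $E$, we conclude that
\[
 H(\xi;r)-H(\xi;r^*)\ge\frac c2\left(\abs{E_1}^2+\abs{E_2}^2\right)-C\delta\abs{E_1}\abs{E_2}\ge0.
\]

\medskip\noindent\emph{Step 4: Proof of \eqref{goal} elsewhere.}
If $\xi\notin\pm\xi(I^2)$, then $g(\xi)=0$. By symmetry between the two chains, we may assume that $\abs{\xi_1}\ge\abs{\xi_2}$, and then $\abs{\xi_1}>\abs{\xi_3}/2$. For $\abs a\le1/4$, the function $h_1(\xi,a)$ therefore has a constant sign $s$ and modulus at least $c$. Let $E:=\{\abs a\le1/4\colon r_1(a)=-s\}$. Since $J$ is supported in $Q$ and $\int_IJ(a,b)\d a=0$, we have
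\[
 H(\xi;r)\ge H_0(\xi)+2c\abs E-2s\iint_{E\times I}J(a,b)\,r_2(b)\d a\d b\ge H_0(\xi).
\]
Equality holds when $r_j$ has the sign of $h_j(\xi,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}]
\emph{Step 1: A bound in terms of the $C^2$-norm.}
Fix a smooth even function $\chi$ of mean one, supported in $\pm\xi(Q)$. Let $\psi$ be smooth and even, with small $C^2$-norm. Lemma~\ref{lemma:cap} applies to $g=\pi^{-1}\chi\cdot(\psi\circ R^{-1})$ for every $R\in\SO$. After a rotation, we find that $\Phi\circ R+(\chi\circ R)\psi$ has cost at most $C$. The average of these functions over $\SO$ is $\psi$ plus a constant. By \eqref{R5} and homogeneity,
\begin{equation}\label{C2bound}
 \cost(\psi)\le C\norm\psi_{C^2}\qquad\text{for all even }\psi\in C^\infty(\Sp).
\end{equation}

\noindent\emph{Step 2: One-sided bounds.}
Convolution with a smooth probability density on $\SO$ preserves evenness and does not increase $[\varphi]$. By \eqref{R5} and homogeneity, it suffices to prove that $\cost(\varphi)\le C$ when $\varphi$ is smooth and even, has mean zero, and satisfies $\nabla^2\varphi\le1/50$. In this case $\abs{\nabla\varphi}\le\pi/50$ and $\osc\varphi<1/4$. Following the idea of \cite{LL}, let
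\[
 \psi(y):=\max_{x\in\Sp}\left\{\varphi(x)-d(x,y)^2\right\}\!.
\]
Any maximiser satisfies $d(x,y)<1/2$. On $\{d(x,y)\le1\}$, the Hessian in $x$ of $d(x,y)^2-\varphi(x)$ is at least $2\cot1-1/50>1$. So the maximiser $x(y)$ is the unique critical point in that set, and it depends smoothly on $y$. Differentiating the equation for the critical point gives $\abs{\nabla x(y)}\le C$. Since $\nabla\psi(y)=-(\nabla_yd^2)(x(y),y)$, the even function $\psi$ satisfies $\norm\psi_{C^2}\le C$.

Every $x$ equals $x(y)$ for $y=\exp_x(-\nabla\varphi(x)/2)$. Therefore
\[
 \varphi(x)=\min_y\left\{\psi(y)+d(x,y)^2\right\}\!,
\]
and $\cost(\varphi)\le\cost(\psi)\le C$ by \eqref{C2bound}.
\end{proof}

\section{The ``strange term'': proof of Proposition~\ref{prop:hom}}\label{sect:hom}

In this section, $C$ may also depend on $\beta$ and $\Omega$. Let $\mcR_r:=B_{2r}\setminus\overline{B_r}$. We use the projection lemma of Hardt, Kinderlehrer and Lin \cite[Lemma~A.1]{HKL}: if $v\in H^1(\mcR_r;\R^3)$ has trace in $\Sp$, then some $\tilde v\in H^1(\mcR_r;\Sp)$ has the same trace and satisfies $\int\abs{\nabla\tilde v}^2\le C\int\abs{\nabla v}^2$. By scaling, $C$ does not depend on $r$. Applying this to the interpolation between $z$ and $\xi$ by a radial cut-off function, we obtain the following.

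\begin{lemma}\label{lemma:join}
Let $z\in H^1(\mcR_r;\Sp)$ and $\xi\in\Sp$. There are $z^{\mathrm{in}},z^{\mathrm{out}}\in H^1(\mcR_r;\Sp)$ such that $(z^{\mathrm{in}},z^{\mathrm{out}})$ equals $(z,\xi)$ on $\partial B_r$ and $(\xi,z)$ on $\partial B_{2r}$, and
\[
 \int_{\mcR_r}\left(\abs{\nabla z^{\mathrm{in}}}^2+\abs{\nabla z^{\mathrm{out}}}^2\right)
 \le C\int_{\mcR_r}\left(\abs{\nabla z}^2+r^{-2}\abs{z-\xi}^2\right)\!.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
The functions $\varphi_\eps$ are uniformly Lipschitz in $\xi$. Approximating by simple functions, we see that \eqref{weakstar} implies
\begin{equation}\label{continuous}
 \int_\Omega\varphi_\eps(x,v_\eps)\d x\to\int_\Omega\varphi(x,v)\d x
 \qquad\text{whenever }v_\eps\to v\text{ in }X.
\end{equation}

\medskip\noindent\emph{Step 1: Separating the particles from the bulk.}
We follow the method of \cite{AB}. Let $s_\eps:=\max(\eps^3R_\eps,\eps^2)$, so that $s_\eps/\eps\to0$. Fix an integer $N$, and take $\eps$ so small that $4^Ns_\eps<\eps/2$. Let $u\in H^1(\Omega_\eps;\Sp)$. For each $k\in Z_\eps$, there is a radius $r_k=2^js_\eps$, with $N\le j<2N$, such that
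\[
 \int_{k+\mcR_{r_k}}\abs{\nabla u}^2\le\frac1N\int_{(k+\eps Y)\cap\Omega_\eps}\abs{\nabla u}^2 .
\]
Let $\xi_k\in\Sp$ be a point nearest to the average of $u$ over $k+\mcR_{r_k}$. The $L^2$-distance from $u$ to $\xi_k$ on this annulus is at most twice the distance from $u$ to its average. By the Poincar\'e inequality, Lemma~\ref{lemma:join} gives maps $u_k^{\mathrm{in}},u_k^{\mathrm{out}}$ on the annuli, whose total energy is at most $CN^{-1}\int_{\Omega_\eps}\abs{\nabla u}^2$.

Define $\hat u\in H^1(\Omega;\Sp)$ to be $\xi_k$ on $k+B_{r_k}$, $u_k^{\mathrm{out}}$ on $k+\mcR_{r_k}$, and $u$ elsewhere. It differs from $u$ on a set whose measure tends to zero with $\eps$. Let $\bar u:=\xi_k$ on each cell $k+\eps Y$, and $\bar u:=\hat u$ elsewhere. If $v\in H^1(\eps Y)$ vanishes on $B_r$, the Sobolev--Poincar\'e inequality shows that its mean is at most $Cr^{-1/2}\norm{\nabla v}_{L^2}$ in modulus. Hence $\int v^2\le C\eps^3r^{-1}\int\abs{\nabla v}^2$. Since $r_k\ge\eps^2$, we get
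\begin{equation}\label{close}
 \norm{\hat u-\bar u}_{L^2(\Omega)}^2\le C\eps\int_\Omega\abs{\nabla\hat u}^2
 \le C\eps\int_{\Omega_\eps}\abs{\nabla u}^2 .
\end{equation}

\medskip\noindent\emph{Step 2: Compactness and lower bound.}
Consider the map equal to $u$ in $(k+B_{r_k})\cap\Omega_\eps$, to $u_k^{\mathrm{in}}$ on the annulus, and to $\xi_k$ outside. After the change of variables $x=k+\eps^3y$, it is a competitor for $\varphi_{D_{\eps,k},\beta}(\xi_k)$. The elastic energy scales by the factor $\eps^3$, and each scaled particle has area $\eps^3\mu_\eps$. Summing over $k$, we obtain
\[
 \int_\Omega f(\hat u,\nabla\hat u)\d x+\int_\Omega\varphi_\eps(x,\bar u)\d x
 \le\left(1+\frac CN\right)\mcF_\eps(u).
\]
Apply this to a sequence $u_\eps$ of bounded energy. The maps $\hat u_\eps$ are bounded in $H^1(\Omega)$. Along a subsequence, they converge weakly to some $u\in H^1(\Omega;\Sp)$, and $u_\eps,\bar u_\eps\to u$ in $X$, by \eqref{close}. The elastic energy is weakly lower semicontinuous, since $f$ is convex in the gradient and continuous in $u$. Using \eqref{continuous} and letting $N\to\infty$, we obtain $\mcF^\varphi(u)\le\liminf\mcF_\eps(u_\eps)$ whenever $u_\eps\to u$.

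\medskip\noindent\emph{Step 3: Upper bound.}
Let $u\in H^1(\Omega;\Sp)$, and let $\hat u_\eps,\bar u_\eps,\xi_k$ be given by Step~1. Let $z_k$ be a competitor for $\varphi_{D_{\eps,k},\beta}(\xi_k)$ whose energy is within $1/N$ of the infimum. Set $t:=\eps^{-3}s_\eps\ge R_\eps$. Hardy's inequality outside a ball gives
\[
 \int_{\abs y>t}\frac{\abs{z_k-\xi_k}^2}{\abs y^2}\d y\le4\int_{\abs y>t}\abs{\nabla z_k}^2\d y\le C.
\]
So for one of the radii $r=2^jt$, with $0\le j<N$, the right-hand side in Lemma~\ref{lemma:join} is at most $C/N$. Using $z_k^{\mathrm{in}}$, we may thus assume that $z_k=\xi_k$ outside $B_{2^Nt}$, at an additional cost $C/N$. Define $u_\eps(x):=z_k(\eps^{-3}(x-k))$ in $(k+B_{r_k})\cap\Omega_\eps$, and $u_\eps:=\hat u_\eps$ elsewhere. Then $u_\eps\to u$ in $X$, and
\[
 \mcF_\eps(u_\eps)\le\left(1+\frac CN\right)\int_\Omega f(u,\nabla u)\d x
 +\int_\Omega\varphi_\eps(x,\bar u_\eps)\d x+\frac CN .
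\]
By \eqref{close} and \eqref{continuous}, the $\Gamma$-upper limit at $u$ is at most $\mcF^\varphi(u)$, since $N$ is arbitrary.
\end{proof}

\begin{remark}
None of these modifications changes the trace on $\partial\Omega$. Hence Proposition~\ref{prop:hom} and Theorem~\ref{th:main} also hold when the director is prescribed on $\partial\Omega$.
\end{remark}

\section{The particles revisited}\label{sect:particles}

\subsection{From networks to particles}

The nodes of a network will become chambers in a solid body, the springs will become thin channels, and the anchoring terms will become stacks of plates. Since $f$ is anisotropic, the energy of a channel depends on its direction $\tau\in\Sp$. It is governed by the smooth Riemannian metric
\[
 q_\tau(u,v):=\min\left\{f(u,G)\colon G^{\mathsf T}u=0,\ G\tau=v\right\}\!,\qquad v\in T_u\Sp .
\]
Let $d_\tau=d_{-\tau}$ be the associated distance. In the one-constant case $f=\abs G^2$, we have $d_\tau=d$.

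A \emph{frame} is a connected graph whose nodes are points $x_0\in\partial B_1$ and $x_1,\dots,x_N\in B_1$, and whose edges are straight segments that meet only at common endpoints. Each edge carries a conductance $c_{ij}>0$, and there is a list of anchoring terms. Its energy is \eqref{network}, with $d$ replaced on each edge by $d_\tau$, where $\tau$ is the direction of that edge. The only terminal is $x_0$.

\begin{lemma}\label{lemma:frame}
The response of a network with one terminal is a uniform limit of responses of frames of the same weight.
\end{lemma}
\begin{proof}
By approximation, we may assume that all $c_{ij}$ are positive. Place the nodes in general position, with the terminal on $\partial B_1$, so that the segments joining them meet only at common endpoints. We replace each segment by a polygonal line whose response is close to $c_{ij}d^2$.

Let $A_\tau(u)$ be the inverse of the metric $q_\tau(u,\cdot)$, regarded as a symmetric matrix that annihilates $u$. By \eqref{frame}, $A_{R\tau}(Ru)=RA_\tau(u)R^{\mathsf T}$. So the average of $A_\tau(u)$ over $\tau\in\Sp$ is $\kappa(\mathrm{Id}-u\otimes u)$, for a constant $\kappa>0$.

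Consider a segment with direction $p$. Since $A_{-\tau}=A_\tau$, we can choose $\tau_1,\dots,\tau_m\in\Sp$ with $\tau_k\cdot p>0$, invariant as a set under the half-turn about $p$, such that $\bar A:=\frac1m\sum_kA_{\tau_k}$ is uniformly as close as we wish to that average. Then $\sum_k\tau_k$ is parallel to $p$. Replace the middle third of the segment by a line with $nm$ edges of equal length, whose directions run periodically through $\tau_1,\dots,\tau_m$. This line is monotone in the direction $p$ and lies within $\mathrm O(1/n)$ of the middle third. For large $n$, we therefore obtain a frame.

Give each of these edges the conductance $nm\kappa c_{ij}$. Let $\tau(\cdot)$ be the $1$-periodic function equal to $\tau_k$ on $((k-1)/m,k/m)$. The response of the line is $\kappa c_{ij}$ times
\[
 P_n(z,z'):=\min\left\{\int_0^1q_{\tau(ns)}(\gamma,\dot\gamma)\d s\colon\gamma(0)=z,\ \gamma(1)=z'\right\}\!.
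\]
The functions $P_n$ are uniformly Lipschitz. We claim that they converge to $\bar d^{\,2}$, where $\bar d$ is the distance for the metric with inverse $\bar A$.

For the lower bound, a subsequence of the minimisers $\gamma_n$ converges uniformly and weakly in $H^1$ to a curve $\gamma$. For every continuous $\zeta\colon[0,1]\to\R^3$,
\[
 P_n(z,z')\ge\int_0^1\left(2\zeta\cdot\dot\gamma_n-\zeta\cdot A_{\tau(ns)}(\gamma_n)\zeta\right)\d s
 \to\int_0^1\left(2\zeta\cdot\dot\gamma-\zeta\cdot\bar A(\gamma)\zeta\right)\d s .
\]
The supremum of the right-hand side over $\zeta$ is at least $\bar d(z,z')^2$. For the upper bound, write a minimising geodesic for $\bar d$ as $\dot\gamma=\bar A(\gamma)\zeta$, and solve $\dot\gamma_n=A_{\tau(ns)}(\gamma_n)\zeta$ with $\gamma_n(0)=z$. Then $\gamma_n\to\gamma$ uniformly, and the energy of $\gamma_n$ tends to $\bar d(z,z')^2$. This proves the claim.

By the choice of the $\tau_k$, the function $\kappa\bar d^{\,2}$ is as close as we wish to $d^2$. Finally, we give the two outer thirds a very large conductance.
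\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:particle}]
Choose a network of weight at most $\beta$ whose response approximates $\varphi$ up to a constant. We raise its weight to $\beta$ by adding, at the terminal, anchoring terms with nearly equidistributed directions. This changes the response by a nearly constant function. By Lemma~\ref{lemma:frame}, it suffices to approximate the response $P$ of a frame of weight $\beta$. In this proof, $C$ may depend on $\beta$ and on the frame.

\medskip\noindent\emph{Step 1: Construction.}
Let $C_i:=x_i+B_\rho$. We take $\rho$ so small that the closed balls are disjoint, lie in $B_1$ for $i\ge1$, and meet only the edges at their own centre. For each edge, let $\ell_{ij}:=\abs{x_i-x_j}-2\rho$. Let $\Sigma_{ij}^\delta$ be the open circular cylinder with axis $[x_i,x_j]$ and cross-sectional area $\delta^2c_{ij}\ell_{ij}$. For small $\delta$, these channels are disjoint outside the balls. The \emph{body} is $B_1$ minus the closures of the balls and the channels. Its surface area is bounded by a number $\mcA_0$ independent of $\delta$.

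Fix $\mcA_1\ge\mcA_0/\eta$. For each anchoring term $(i,b,e)$, place in $x_i+B_{\rho/2}$ a stack of thin circular plates perpendicular to $e$, with total surface area $b\mcA_1/\beta$. We take all plates to have disjoint closures, and to be so thin that their rims carry at most a fraction $\eta$ of their area. The plates do not depend on $\delta$.

Let $D^\delta$ be the union of the body and the plates. It is a particle, because the frame is connected and the surfaces involved meet transversally. By scaling, $\varphi_{\delta^{-2}D^\delta,\beta}(\xi)$ is the infimum of
\begin{equation}\label{scaled}
 \delta^{-2}\int_{\R^3\setminus\overline{D^\delta}}f(z,\nabla z)\d y+\beta\fint_{\partial D^\delta}w(z\cdot\nu)\d\sigma .
\end{equation}
Let $O_i$ be $C_i$ minus the closed plates for $i\ge1$, and let $O_0$ be $(\R^3\setminus\overline{B_1})\cup C_0$ minus the closed plates. These are connected Lipschitz sets, independent of $\delta$. If $z$ equals a constant $z_i$ on the plates in each $C_i$, then the surface term in \eqref{scaled} differs from $\sum b\,w(z_i\cdot e)$ by at most $C\eta$.

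\medskip\noindent\emph{Step 2: Upper bound.}
Let $z_0=\xi,z_1,\dots,z_N$ minimise the energy of the frame, and set $z:=z_i$ on $O_i$. For an edge with direction $\tau$, take a smooth curve $\gamma\colon[0,\ell_{ij}]\to\Sp$ from $z_i$ to $z_j$, constant near the endpoints, such that $\int q_\tau(\gamma,\dot\gamma)$ is arbitrarily close to $d_\tau(z_i,z_j)^2/\ell_{ij}$. Let $G(s)$ be the minimiser in the definition of $q_\tau(\gamma(s),\dot\gamma(s))$. It is smooth in $s$ and vanishes near the endpoints. In the channel, define
\[
 z\left(x_i+(\rho+s)\tau+y'\right):=\frac{\gamma(s)+G(s)y'}{\abs{\gamma(s)+G(s)y'}},\qquad y'\perp\tau,
\]
extended by the constant values at both ends. Then $z=\gamma(s)+\mathrm O(\delta)$ and $\nabla z=G(s)+\mathrm O(\delta)$. So the channel contributes $c_{ij}\ell_{ij}\int q_\tau(\gamma,\dot\gamma)+\mathrm O(\delta)$ to \eqref{scaled}. Therefore
\[
 \limsup_{\delta\to0}\varphi_{\delta^{-2}D^\delta,\beta}(\xi)\le P(\xi)+C\eta .
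\]

\medskip\noindent\emph{Step 3: Lower bound.}
Let $z$ be within $\delta$ of the infimum of \eqref{scaled}, so that $\norm{\nabla z}_{L^2}\le C\delta$. The Sobolev--Poincar\'e and trace inequalities on the fixed sets $O_i$ give points $z_i\in\Sp$, with $z_0=\xi$, such that
\begin{equation}\label{trace}
 \norm{z-z_i}_{L^4(\partial O_i)}=\mathrm O(\delta).
\end{equation}
Hence the surface term is at least $\sum b\,w(z_i\cdot e)-C\eta-\mathrm o(1)$. The mouth of a channel on $\partial C_i$ has area of order $\delta^2$. By \eqref{trace} and H\"older's inequality, the average of $\abs{z-z_i}$ over the mouth is $\mathrm O(\delta^{1/2})$.

The part of the channel between the two balls is a union of segments parallel to $\tau$, of length $\ell_{ij}+\mathrm o(1)$. On almost every segment, $z$ is an $H^1$ curve in $\Sp$, and $f(z,\nabla z)\ge q_\tau(z,\partial_\tau z)$. So the integral of $f$ along the segment is at least the squared $d_\tau$-distance between the end values, divided by the length. Integrating over the cross-section, we see that the channel contributes at least $c_{ij}d_\tau(z_i,z_j)^2-\mathrm o(1)$. Therefore
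\[
 \liminf_{\delta\to0}\varphi_{\delta^{-2}D^\delta,\beta}(\xi)\ge P(\xi)-C\eta .
\]

By Lemma~\ref{lemma:semiconcave}, the potentials are uniformly Lipschitz. So they differ from $P$ by at most $C\eta$, uniformly in $\xi$, for all small $\delta$. The area of $\partial(\delta^{-2}D^\delta)$ is continuous in $\delta$ and tends to infinity as $\delta\to0$, so it takes every large value. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\begin{remark}
In \cite[Section~1.2]{ABLV} it is asked whether the potential of one particle can be non-differentiable, and whether that of an axisymmetric particle can have a conical maximum on the axis. Among the Lipschitz particles considered here, both occur. Take $f=\abs G^2$, $w(t)=t^2$ and $\beta=2$. Consider the frame with $x_0=e$, $x_1=0$, $c_{01}=1$ and the single anchoring term $(1,2,e)$. For $\xi=e$, its energy is $\theta^2+2\cos^2\theta$, where $\theta=d(z_1,e)$. This is minimal at a single $\theta_*\in(0,\pi/2)$.

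The particle $D$ constructed above can be taken axisymmetric about $e$. By Steps 2 and 3, if $\eta$ and $\delta$ are small, a minimiser $z$ for $\varphi_{D,2}(e)$ is close on the plates to a point $z_1$ with $d(z_1,e)$ close to $\theta_*$. Let $R_t$ be the rotation about $e\times z_1$ that moves $z_1$ away from $e$. The elastic energy of $R_tz$ is constant, and the derivative of its anchoring energy at $t=0$ is close to $-2\sin2\theta_*<0$. By axial symmetry, $\varphi_{D,2}(\xi)\le\varphi_{D,2}(e)-c\,d(\xi,e)$ for all $\xi$ near $e$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}

Statement (i) follows from Lemma~\ref{lemma:semiconcave}, \eqref{weakstar} and Proposition~\ref{prop:hom}. We take $C_*$ larger than the constants in Lemma~\ref{lemma:semiconcave} and Theorem~\ref{th:cost}.

For (ii), we may assume that $\varphi(x,\cdot)$ has mean zero for a.e.\ $x$, since this changes $\mcF^\varphi$ by a constant. Let $\mathcal K$ be the set of even functions $\psi$ on $\Sp$ with mean zero and $[\psi]\le\beta/C_*$. It is convex and compact in $C^0(\Sp)$. By Theorem~\ref{th:cost}, its elements have cost less than $\beta$. For each integer $m$, choose a finite $1/m$-net in $\mathcal K$. Proposition~\ref{prop:particle} gives finitely many particles, all with the same area, whose potentials approximate the elements of the net within $1/m$, up to constants.

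Let $m=m(\eps)\to\infty$ so slowly that these particles satisfy \eqref{C1}. The average of $\varphi(x,\cdot)$ over $x\in k+\eps Y$ belongs to $\mathcal K$. Let $D_{\eps,k}$ be the particle associated with a nearest element of the net, using the same choice for equal averages. Then \eqref{C2} holds. Let $b_\eps(x)\in[0,\beta\max w]$ be the mean of $\varphi_\eps(x,\cdot)$ over $\Sp$. By construction,
\[
 \varphi_\eps(\cdot,\xi)-b_\eps\to\varphi(\cdot,\xi)\quad\text{in }L^1(\Omega),\ \text{ for every }\xi.
\]
Every sequence $\eps\to0$ has a subsequence along which $b_\eps\rightharpoonup^*b$ in $L^\infty(\Omega)$, for some $b$. Along it, $\mcF_\eps$ $\Gamma$-converges to $\mcF^\varphi+\int_\Omega b$, by Proposition~\ref{prop:hom}. Hence $\mcF_\eps-c_\eps$ $\Gamma$-converges to $\mcF^\varphi$ along the whole family, with $c_\eps:=\int_\Omega b_\eps$.

If $\varphi$ does not depend on $x$, this construction uses the same particle in all cells. The last assertion of (iii) is contained in Theorem~\ref{th:cost} and Proposition~\ref{prop:particle}.\qed

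\section{An alternative regime: diverging anchoring strength}\label{sect:strong}

To prove Theorem~\ref{th:strong}, we need a notion of convergence that allows diagonal arguments. For a functional $\mcG$ on $X$ that is bounded below and not identically $+\infty$, let
\[
 \mcG_\lambda(v):=\inf_{u\in X}\left\{\mcG(u)+\lambda\norm{u-v}_{L^2}\right\}\!,\qquad\lambda=0,1,2,\dots
\]
Write $\mcG^j\Rightarrow\mcG$ if $\mcG^j_\lambda(v)\to\mcG_\lambda(v)$ for all $\lambda$ and $v$. These functions are $\lambda$-Lipschitz in $v$, so it suffices to check a countable dense set of $v$. The convergence is therefore induced by a pseudometric. If $\mcG$ is lower semicontinuous, $\mcG^j\Rightarrow\mcG$ implies $\Gamma$-convergence, because $\mcG_\lambda$ increases to $\mcG$ and the case $\lambda=0$ gives a uniform lower bound. Conversely, $\Gamma$-convergence implies $\mcG^j\Rightarrow\mcG$ when sequences of bounded energy are precompact. See \cite[Chapters~7 and~9]{DM} for these facts.

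\begin{proof}[Proof of Theorem~\ref{th:strong}]
\emph{Step 1: Reduction to finitely many states.}
Let $(v_i,a_i)_{i\ge1}$ be a dense sequence in the epigraph of $\mcE$. For an integer $L$, let
\[
 \mathcal C_L:=\left\{z\in(\Sp)^L\colon z_i\ne\pm z_k\text{ for }i\ne k\right\}\!.
\]
The complement of this set is a finite union of closed submanifolds of codimension two. So $\mathcal C_L$ is open, dense and connected. Consequently, there is a smooth map $(n_1,\dots,n_L)\colon\overline\Omega\to\mathcal C_L$ with $\norm{n_i-v_i}_{L^2}\le1/L$ for $i\le L$. To construct it, approximate $(v_1,\dots,v_L)$ by constants in $\mathcal C_L$ on finitely many disjoint closed cubes that nearly fill $\Omega$. In a thin layer around each cube, join the constant to a fixed base point by a smooth path in $\mathcal C_L$.

Let $\mcE^L(\pm n_i):=a_i$ for $i\le L$, and $\mcE^L:=+\infty$ elsewhere. Since $\mcE$ is even,
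\[
 \mcE^L_\lambda(v)\to\inf_{i,\pm}\left\{a_i+\lambda\norm{\pm v_i-v}_{L^2}\right\}=\mcE_\lambda(v)
 \qquad\text{as }L\to\infty.
\]
That is, $\mcE^L\Rightarrow\mcE$.

\medskip\noindent\emph{Step 2: Approximation by potentials.}
Fix $L$. The $2L$ graphs of the maps $\pm n_i$ are disjoint. So there is a smooth function $V(x,\xi)$, even in $\xi$, such that
\[
 V(x,\pm n_i(x))=\frac{a_i}{\abs\Omega}-f(n_i(x),\nabla n_i(x)).
\]
For an integer $m$, the function
\[
 \varphi_m(x,\xi):=V(x,\xi)+m\min_{i,\pm}\abs{\xi\pm n_i(x)}^2
\]
belongs to $\mcS_\Lambda$ for some $\Lambda$. The functionals $\mcF^{\varphi_m}$ are lower semicontinuous, have compact sublevel sets, and increase with $m$. They therefore converge to their supremum, both in the sense of $\Gamma$-convergence and in the sense of $\Rightarrow$.

The supremum is finite at $u$ only if $u\in H^1(\Omega;\Sp)$ and $u(x)\in\{\pm n_i(x)\colon i\le L\}$ almost everywhere. Choose a smooth function $\chi(x,\xi)$ that takes distinct constant integer values on the $2L$ graphs. For such $u$, the function $\chi(x,u(x))$ is integer-valued and belongs to $H^1(\Omega)$, so it is constant. Hence $u=\pm n_i$ for one index $i$ and one sign, and then $\mcF^{\varphi_m}(u)=a_i$. We have shown that $\mcF^{\varphi_m}\Rightarrow\mcE^L$.

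\medskip\noindent\emph{Step 3: Conclusion.}
By Theorem~\ref{th:main}(ii) and the compactness in Proposition~\ref{prop:hom}, for each $L$ and $m$ there are a strength $\beta$, particles and constants such that $\mcF_\eps-c_\eps\Rightarrow\mcF^{\varphi_m}$. Choose $m=m(L)$ so that $\mcF^{\varphi_{m(L)}}\Rightarrow\mcE$ as $L\to\infty$. Then let $L=L(\eps)\to\infty$ so slowly that \eqref{C1} still holds and $\mcF_\eps-c_\eps\Rightarrow\mcE$.
\end{proof}

\end{document}
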